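\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\emax}{\tilde e_i^{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\inn}{in}

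\begin{document}
\title{Microlocal Construction of Canonical and Crystal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary quiver and an arbitrary field of coefficients, we prove that the characteristic cycle identifies the Grothendieck group of equivariant perverse sheaves with semi-nilpotent singular support with the group of Lagrangian cycles on the semi-nilpotent variety. In characteristic zero this proves Hennecart's conjecture on Lusztig sheaves for quivers with loops and oriented cycles, in all four of its forms. For quivers without loops it lifts the theorem of Kashiwara and Saito to sheaves: in every characteristic, the simple equivariant perverse sheaves with nilpotent singular support form the crystal $B(\infty)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
Let $(I,\Omega)$ be a finite quiver and $V$ an $I$-graded complex vector space. The group $G_V=\prod_iGL(V_i)$ acts on
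$$E_V=\bigoplus_{\tau\in\Omega}\Hom(V_{\out(\tau)},V_{\inn(\tau)}).$$
Suppose first that there are no loops. Lusztig \cite{L2} obtained the canonical basis of $U_q^-(\mathfrak g)$ from the simple summands of the \emph{flag complexes}, which are direct images on $E_V$ of constant sheaves on varieties of stable flags. Their singular supports lie in the nilpotent variety $\Lambda_V\subset T^*E_V$. Kashiwara and Saito \cite{KS} proved that the irreducible components of the varieties $\Lambda_V$ form the crystal $B(\infty)$. They also showed that these singular supports can be reducible, even in type $A$.

Thus $\Lambda_V$ determines the combinatorics of the canonical basis. Lusztig \cite[10.3]{L1} suggested that it determines the sheaves as well.

\begin{prob}
Is every simple $G_V$-equivariant perverse sheaf with singular support in $\Lambda_V$ a summand of a shifted flag complex?
\end{prob}

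Here the coefficients have characteristic zero. Hennecart \cite{H1} gave a positive answer for finite and affine types. Webster \cite{W} had derived one in general from an unpublished result of Baranovsky and Ginzburg, and a proof for all quivers without loops is given in a preprint of Fang \cite{F}. We do not use these results.

\subsection{}
When loops and oriented cycles are present, the nilpotent variety is replaced by a semi-nilpotent one. There are four versions, due to Bozec \cite{Bo}, who extended the crystal of \cite{KS} to quivers with loops, and to Bozec, Schiffmann and Vasserot \cite{BSV}. Each has its own flag complexes. Hennecart \cite{H1} conjectured a positive answer to the following question.

\begin{prob}
Does the statement of Problem 1 hold for every quiver and each of the four semi-nilpotent varieties?
\end{prob}

He treated cyclic quivers and, for two of the four versions, quivers with one vertex. For the same two versions and any quiver, the characteristic cycles of the summands of flag complexes are known to form a basis of the group of Lagrangian cycles \cite{H2}. This does not exclude further simple sheaves.

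\subsection{}
In this paper we solve Problem 2. We work over any field $k$ and with a family of varieties $\Lambda_V^\Sigma$ which contains all those above. Our main result (Theorem \ref{main}) is that \emph{the characteristic cycles of the simple equivariant perverse sheaves with singular support in $\Lambda^\Sigma_V$ form a $\Z$-basis of the group of Lagrangian cycles on $\Lambda^\Sigma_V$, and all these sheaves occur in flag complexes.}

For the nilpotent variety of a quiver without loops we prove more. The flag complexes generate the corresponding equivariant derived category (Theorem \ref{gen}), and the simple perverse sheaves form a crystal, canonically isomorphic to that of Kashiwara and Saito (Theorem \ref{crystal}). To our knowledge the solution of Problem 2 is new, and in positive characteristic the results are new for wild quivers without loops too.

The main tool concerns any representation of a connected reductive group. Theorem \ref{triangle} says that a complex with nilpotent singular support agrees with a shift of its Fourier transform, up to terms built from its hyperbolic restrictions. It is modelled on Deligne--Lusztig duality and its description through a compactification of the group (cf.\ \cite{GY}), and on the interpolation of graphs in \cite{DG}. For a related duality on the nilpotent cone of a Lie algebra, see \cite{AM}.

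\subsection{}
Section 2 collects facts on sheaves, and Section 3 contains the theorem on Fourier transforms. The varieties attached to a quiver are defined in Section 4. In Section 5 we show that flag complexes account for all Lagrangian cycles. Section 6 treats quivers without loops, and Section 7 deduces the general case. The crystal is constructed in Section 8.

\section{Preliminaries}
\subsection{Sheaves and characteristic cycles}
Our reference is \cite{KSc}. Sheaves have coefficients in a field $k$, and all functors are derived. For a complex variety $X$, let $D(X)$ be the bounded derived category of algebraically constructible complexes. The \emph{constituents} of $F\in D(X)$ are the composition factors of its perverse cohomology sheaves.

Let $X$ be smooth. The singular support $SS(F)$ is the union of those of the constituents of $F$. The characteristic cycle $CC(F)$ is additive, and for perverse $F$ it is effective with support $SS(F)$. It depends only on the stalkwise Euler characteristic $\chi(F)$. In this way constructible functions correspond bijectively to conic Lagrangian cycles.

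Let a connected group $G$ act by $a:G\times X\to X$. If $a^*F\cong k\boxtimes F$, the constituents of $F$ are equivariant. We shall also use the following consequence of \cite[Prop.~5.4.5]{KSc}.

\begin{lemma}\label{const}
Assume that $SS(F)$ annihilates the tangent spaces of the $G$-orbits. For a smooth map from a contractible manifold $C$ to $G$, the pull-back of $a^*F$ to $C\times X$ is isomorphic to $k_C\boxtimes F$.
\end{lemma}

\subsection{Fourier transform}\label{fourier}
Let $E$ be a complex vector space of dimension $n$. We call $F\in D(E)$ monodromic if $\xi(x)=0$ for all $(x,\xi)\in SS(F)$. Its Fourier--Sato transform is
$$\widehat F=p_{2*}\Gamma_{\{\re\xi(x)\ge0\}}(p_1^*F)[n]\in D(E^*),$$
where $\Gamma_Z=\mathcal Hom(k_Z,\,\cdot\,)$. The same definition applies to a vector bundle. The transform is an equivalence on monodromic complexes and preserves perversity. It preserves $SS$ and $CC$ under $T^*E\cong T^*E^*$, so that
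\begin{equation}\label{suppF}
\supp\widehat F=SS(F)\cap T_0^*E.
\end{equation}
It commutes with proper direct image along the base. Up to a shift, it sends the pull-back of a complex on the base to a subbundle to the pull-back of that complex to the annihilator. See \cite[\S3.7, \S5.5, \S10.3]{KSc} and \cite{Bry}.

\subsection{A propagation lemma}
Let $W$ and $Y$ be real manifolds and $p:W\times Y\to Y$ the projection. Let $u$ and $v$ be smooth functions on $W$ such that $v\ge0$ and the sets $\{v\le a,\ u\le b\}$ are compact. For a bounded complex $M$ on $W\times Y$ we put
$$M(a,b)=p_*\Gamma_{\{v<a,\ u\le b\}}M\qquad(0<a\le\infty,\ 0\le b<\infty).$$
The next lemma is a microlocal variant of Braden's theorem \cite{Br}.

\begin{lemma}\label{prop}
Let $\Xi\subset T^*W$ be closed and conic, with $SS(M)\subset\Xi\times T^*Y$. Assume that $\alpha\,dv+\beta\,du\notin\Xi$ whenever $\alpha\beta<0$, at every point where $(v,u)\ne(0,0)$. Then for all $a$ and $b$,
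$$M(\infty,0)\cong M(a,b)\cong p_!(M|_{\{v=0\}}).$$
\end{lemma}

\begin{proof}
Let $U$ be a small open ball in $Y$. The conormals of the boundary of $W\times U$ have no component along $W$. Hence $SS(\Gamma_{W\times U}M)\subset\Xi\times T^*Y$ by \cite[Thm.~6.3.1]{KSc}. Let $N$ be the direct image of $\Gamma_{W\times U}M$ under $(v,u):W\times Y\to\R^2$. This map is proper on the support. So, away from the origin, $SS(N)$ contains no covector $\alpha\,dv+\beta\,du$ with $\alpha\beta<0$.

Put $\gamma=\{v\le0,\ u\ge0\}\subset\R^2$. The propagation theorem \cite[Prop.~5.2.1]{KSc} now gives $\Gamma(O_1,N)\cong\Gamma(O_0,N)$ for open sets $O_0\subset O_1$ with the following properties: $O_j+\gamma=O_j$, the origin is not in $O_1\setminus O_0$, and $(z+\gamma)\setminus O_0$ is compact for every $z\in O_1$. We apply it to the pairs
$$\{u>b\}\cup\{v<0\}\subset\{u>0\}\cup\{v<0\},\qquad \{u>b\}\cup\{v<a\}\subset\R^2.$$
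Since $N$ vanishes on $\{v<0\}$ and $U$ is arbitrary, the natural morphisms $M(\infty,0)\to M(\infty,b)\to M(a,b)$ are isomorphisms.

The support of $(\Gamma_{\{u\le b\}}M)|_{\{v=0\}}$ is proper over $Y$. So there are compatible morphisms $M(a,b)\to p_!(M|_{\{v=0\}})$. For $y\in Y$, compactness gives
$$\varinjlim_{a\to0}H^j(M(a,b))_y=H^j\bigl(\{v=0\}\times\{y\},\,\Gamma_{\{u\le b\}}M\bigr).$$
The morphisms $M_{\{u<b\}}\to\Gamma_{\{u\le b\}}M\to M_{\{u<b+1\}}$ show that the limit of the right side for $b\to\infty$ is $H^j_c(\{v=0\}\times\{y\},M)$. This proves the second isomorphism.
\end{proof}

\section{Fourier transform and nilpotent singular support}
\subsection{}
Let $E$ be a complex vector space and $\lambda$ a cocharacter of $GL(E)$. It gives a weight decomposition $E=E^{<0}\oplus E^0\oplus E^{>0}$. Let $q^-:E^{\le0}\to E^0$ and $q:E^{\ge0}\to E^0$ be the projections. The hyperbolic restriction of $F\in D(E)$ is
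$$R_\lambda F=q^-_!(F|_{E^{\le0}})\in D(E^0).$$
We regard $T^*E^0$ as the fixed locus of $\lambda$ in $T^*E$.

\begin{lemma}\label{res}
If $SS(F)$ annihilates the vector field $\theta$ generated by $\lambda(\R_{>0})$, then $SS(R_\lambda F)\subset SS(F)\cap T^*E^0$.
\end{lemma}

\begin{proof}
Choose a Hermitian norm for which the weight spaces are orthogonal. Put $W=E^{>0}\oplus E^{<0}$, $Y=E^0$, $v=|x_{>0}|^2$ and $u=|x_{<0}|^2$. Then $\theta v>0$ where $v\ne0$, and $\theta u<0$ where $u\ne0$. So Lemma \ref{prop} applies, with $\Xi$ the annihilator of $\theta$. For any $\delta>0$ it gives $R_\lambda F\cong p_*\Gamma_{Z\times Y}F$, where $Z=\{v<\delta,\ u\le\delta\}$.

The set $Z$ is the product of an open and a closed ball. A covector in $SS(k_Z)$ has the form $\alpha\,dv+\beta\,du$ with $\alpha\ge0\ge\beta$, so it is positive on $\theta$ unless it is zero. By \cite[Prop.~5.4.14]{KSc} we get $SS(\Gamma_{Z\times Y}F)\subset SS(F)-SS(k_{Z\times Y})$.

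Let $(y;\eta)\in SS(R_\lambda F)$. The estimate for proper direct images gives $(w,y;\zeta,\eta)\in SS(F)$ with $(w;\zeta)\in SS(k_Z)$. Since $\zeta$ annihilates $\theta$, it is zero. Letting $\delta\to0$, we obtain $(0,y;0,\eta)\in SS(F)$.
\end{proof}

\subsection{}\label{kernel}
Let $G\subset GL(E)$ be a connected reductive group. Put $n=\dim E$, $m=\dim G$ and
$$\Lambda(G,E)=\{(x,\xi)\in E\oplus E^*\,;\ \xi(\operatorname{Lie}G\cdot x)=0,\ 0\in\overline{G\cdot(x,\xi)}\}.$$
In the rest of this section $F\in D(E)$ satisfies $SS(F)\subset\Lambda(G,E)$. It is monodromic, because $\xi(x)$ is an invariant polynomial.

Choose a maximal compact subgroup $K$ and a Borel subgroup $TN$ such that $T=T_c\times A$, with $T_c\subset K$ and $A$ a product of copies of $\R_{>0}$. Put $S=AN$. Then $G=KS$, and $S$ is diffeomorphic to $\R^m$. Choose a $K$-invariant Hermitian form on $E$ and write $y^\flat=\langle\,\cdot\,,y\rangle\in E^*$.

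\begin{defn}
We denote by $F^\sigma\in D(E)$ the pull-back of $\widehat F$ under the antilinear isomorphism $y\mapsto-y^\flat$.
\end{defn}

The functor $F\mapsto F^\sigma$ preserves perversity, and it sends non-isomorphic simple perverse sheaves to non-isomorphic simple ones.

Embed $G$ in the Grassmannian of $n$-planes in $E\oplus E$ by $g\mapsto\{(gy,y)\,;\,y\in E\}$, and let $\bar G$ be the closure. The group $G\times G$ acts on $\bar G$, and $G$ is an open orbit. Let $r:\mathcal V\to\bar G$ be the tautological bundle, with its two projections $\pi_1,\pi_2:\mathcal V\to E$. For a complex $\mathcal L$ on $\bar G$ we set
$$\Phi(\mathcal L)=\pi_{2!}(\pi_1^*F\otimes r^*\mathcal L).$$
Let $j:S\to\bar G$ be the inclusion.

\begin{prop}\label{two}
We have $\Phi(j_!k)\cong F[-m]$ and $\Phi(j_*k)\cong F^\sigma[-n]$.
\end{prop}

\begin{proof}
Over $S$ we have $\mathcal V=S\times E$, and $\pi_1^*F\cong k\boxtimes F$ by Lemma \ref{const}. This gives the first formula.

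Define $a:S\times E\to E\times E$ by $a(s,y)=(sy,y)$, and put $M=F\boxtimes a_*k$. This is a complex on $W\times Y$, where $W=E\times E$ has coordinates $(x,x')$ and $Y=E$. Put
$$v=|x-x'|^2,\qquad u=\re\langle x,x'\rangle.$$
The compactness condition holds because $v+2u=|x|^2+|x'|^2$. Since $r$ is a vector bundle, $a_*k=(\pi_1,\pi_2)_*r^*j_*k$. Since $(\pi_1,\pi_2)$ is proper, it follows that
$$p_!(M|_{\{v=0\}})\cong\Phi(j_*k).$$

On the other hand, $M=(\mathrm{id}\times a)_*(F\boxtimes k)$ by the K\"unneth formula, as all the data are semialgebraic. So $M(\infty,0)$ is the direct image under $(x,s,y)\mapsto y$ of $\Gamma_{\{\re\langle x,sy\rangle\le0\}}(F\boxtimes k)$. The adjoint $s^\dagger$ lies in $G$. Take $s^\dagger x$ as a new variable and apply Lemma \ref{const}. As $S$ is contractible, we obtain
$$M(\infty,0)\cong F^\sigma[-n].$$

It remains to check the hypothesis of Lemma \ref{prop}. The complex $a_*k$ is equivariant for the action of $S$ on $x'$. So we may take for $\Xi$ the product of $SS(F)$ with the set of covectors which annihilate the $S$-orbits. If $\alpha\beta<0$, the gradient of $\alpha v+\beta u$ is a non-zero real multiple of
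$$(\xi,\xi')=(x-tx',\ x'-tx),\qquad t=1-\beta/(2\alpha)>1.$$
Suppose that the corresponding covector lies in $\Xi$. Then $(x,\xi^\flat)\in SS(F)$. Hence $\re\langle\eta x,\xi\rangle=0$ for $\eta\in\operatorname{Lie}G$. Also $\re\langle\eta x',\xi'\rangle=0$ for $\eta\in\operatorname{Lie}S$. For $\eta\in\operatorname{Lie}K$ the sum of these two expressions vanishes, because $u$ and $v$ are $K$-invariant. So both vanish for all $\eta\in\operatorname{Lie}G$.

For Hermitian $\eta\in\operatorname{Lie}G$ this reads
$$\langle\eta x,x\rangle=t\re\langle\eta x,x'\rangle=\langle\eta x',x'\rangle,$$
and therefore
$$\langle\eta\xi,\xi\rangle=(t^2-1)\langle\eta x,x\rangle.$$
The last equality says that $(x,\ \xi^\flat/\sqrt{t^2-1})$ is a critical point of the norm on its $G$-orbit in $E\oplus E^*$. By the Kempf--Ness theorem \cite{KN} this orbit is closed. It lies in $\Lambda(G,E)$, so it is $\{0\}$. Thus $x=\xi=0$, hence $x'=0$ and $(v,u)=(0,0)$.
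\end{proof}

\subsection{}
For a cocharacter $\lambda$ of $T$ and $F'\in D(E^0)$, let $J_\lambda F'\in D(E)$ be the direct image with compact support of $k\boxtimes q^*F'$ under the action map $N\times E^{\ge0}\to E$.

\begin{thm}\label{triangle}
There are non-zero cocharacters $\lambda_1,\dots,\lambda_s$ of $T$ and integers $d_1,\dots,d_s$, independent of $F$, with the following property. If $SS(F)\subset\Lambda(G,E)$, there is a morphism
$$F[-m]\longrightarrow F^\sigma[-n]$$
whose cone is an iterated extension of the complexes $J_{\lambda_l}R_{\lambda_l}F[d_l]$, each taken once. In particular, in the Grothendieck group of $D(E)$,
\begin{equation}\label{Kid}
(-1)^n[F^\sigma]=(-1)^m[F]+\sum_l(-1)^{d_l}[J_{\lambda_l}R_{\lambda_l}F].
\end{equation}
\end{thm}

\begin{proof}
We apply $\Phi$ to $j_!k\to j_*k$ and use Proposition \ref{two}. Since $S$ is closed in $G$, the cone of $j_!k\to j_*k$ is the restriction of $j_*k$ to $\partial G=\bar G\setminus G$. We cut this restriction into pieces.

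A point of $\bar G$ is the limit at $t=0$ of an element of $G(\C((t)))$. By the Cartan decomposition of this group, the point lies in the $G\times G$-orbit of
$$z_\lambda=\lim_{t\to0}\lambda(t)=E^{\le0}\times_{E^0}E^{\ge0}$$
for some cocharacter $\lambda$ of $T$. Only finitely many $z_\lambda$ occur. The stabilizer of $z_\lambda$ contains the product of the unipotent radicals of the two opposite parabolic subgroups defined by $\lambda$, and the diagonal of their common Levi subgroup. Apply the Bruhat decomposition to the two factors of $G\times G$ and then to this Levi subgroup. We find that $\partial G$ is a finite union of orbits
$$O=(TN\times TN)z,\qquad z=(w,1)z_\lambda,\quad w\in N_G(T),\quad\lambda\ne0.$$

The subgroup $S\times S$ is normal in $TN\times TN$, with quotient $T_c\times T_c$. The stabilizer of $z$ in $S\times S$ is semialgebraic and has no non-trivial compact subgroup, so it is diffeomorphic to a Euclidean space. Hence $O$ is a fiber bundle over a compact torus, and its fibers are the $S\times S$-orbits, which are contractible. The cohomology sheaves of $(j_*k)|_O$ are $\R$-constructible and $S\times S$-equivariant, so they come from this torus. Triangulate the torus so that they are constant on the open simplices, and lift each open simplex $C$ to $T_c\times T_c$. The map
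$$f:C\times S\times S\to\bar G,\qquad(t_1,t_2,s_1,s_2)\mapsto(t_1s_1,t_2s_2)z,$$
is a fibration with Euclidean fibers onto the part of $O$ over $C$, which is contractible. So $f_!k$ is a shift of the constant sheaf on that part. Therefore $(j_*k)|_{\partial G}$ is a finite iterated extension of shifts of such complexes $f_!k$. This construction does not involve $F$.

Finally we compute $\Phi(f_!k)$. On $C\times S\times S\times z_\lambda$, with $(x,y)\in z_\lambda$, we have to pull back $F$ by $t_1s_1wx$ and push it forward by $t_2s_2y$. By Lemma \ref{const} we may pull back by $x$ instead. Integration over $x$ then gives $q^*R_\lambda F$ in the variable $y\in E^{\ge0}$. Write $t_2s_2=n_2t_2a_2$ with $n_2\in N$ and $a_2\in A$, and take $t_2a_2y$ as a new variable. By Lemmas \ref{res} and \ref{const}, applied to $T$, the complex does not change. The variables in $C\times S\times A$ contribute a fixed shift, and what remains is $J_\lambda R_\lambda F$.
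\end{proof}

\section{Quivers and semi-nilpotent varieties}
\subsection{Definition of the varieties}
Consider a finite graph with vertex set $I$. Loops and multiple edges are allowed. Let $H$ be the set of oriented edges, with its fixed-point-free involution $\tau\mapsto\bar\tau$, and let $\Omega$ be an orientation, so that $H=\Omega\sqcup\bar\Omega$. The trace identifies $T^*E_V$ with
$$X_V=\bigoplus_{\tau\in H}\Hom(V_{\out(\tau)},V_{\inn(\tau)}).$$
The moment map is $\mu(B)=\sum_{\tau\in\Omega}[B_\tau,B_{\bar\tau}]$. The points of $\mu^{-1}(0)$ are modules over the preprojective algebra, and we call them \emph{modules}. The semisimplification of a module lies in the closure of its orbit. The affine quotient $\mu^{-1}(0)/\!/G_V$ classifies semisimple modules.

\begin{defn}
Let $\Sigma\subset H$ satisfy $\Sigma\cap\bar\Sigma=\emptyset$. We denote by $\Lambda_V=\Lambda_V^\Sigma$ the set of $B\in\mu^{-1}(0)$ such that every $\tau\notin\Sigma$ acts by zero on every composition factor of $B$.
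\end{defn}

This is a closed $G_V$-stable subvariety. For $\Sigma=\emptyset$ it is the nilpotent variety. The four varieties of Problem 2 are obtained by taking for $\Sigma$ the set $\Omega$, the set $\bar\Omega$, the loops in $\Omega$, or the loops in $\bar\Omega$. In \cite{H1} they are labelled $\emptyset$, $\mathrm{nil}$, $1$ and $(\mathrm{nil},1)$.

We write $\Irr\Lambda_V$ for the set of irreducible components of dimension $\dim E_V$. In the four cases just named, and for the nilpotent variety of a quiver without loops, these are all the components \cite{L2,Bo,BSV}. Let $\cP_V$ be the set of isomorphism classes of simple $G_V$-equivariant perverse sheaves on $E_V$ with singular support in $\Lambda_V$. Let $\cK_V$ be the subgroup which they span in the Grothendieck group of $D(E_V)$.

\subsection{Flag complexes}\label{flags}
We call a dimension vector \emph{admissible} if every edge with both ends in its support has an orientation belonging to $\Sigma$. A \emph{type} is a sequence $\mathbf t=(\gamma_1,\dots,\gamma_s)$ of admissible vectors with sum $\dim V$. Let $\phi=(V=V^0\supset\dots\supset V^s=0)$ be a graded flag with $\dim V^{l-1}/V^l=\gamma_l$. Let $X_\phi$ be the space of $B\in X_V$ which preserve $\phi$ and for which every $\tau\notin\Sigma$ acts by zero on each $V^{l-1}/V^l$. By admissibility, $X_\phi$ is the conormal bundle of $X_\phi\cap E_V$.

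\begin{defn}
Let $\tilde{\mathcal F}_{\mathbf t}$ be the variety of pairs $(x,\phi)$ with $\phi$ of type $\mathbf t$ and $x\in X_\phi\cap E_V$. The \emph{flag complex} $L_{\mathbf t}$ is the direct image on $E_V$ of the shifted constant sheaf $k[\dim\tilde{\mathcal F}_{\mathbf t}]$.
\end{defn}

Splitting $\gamma_l$ according to the connected components of its support does not change $L_{\mathbf t}$. So if $\Sigma$ consists of loops, we may assume that each $\gamma_l$ is supported at one vertex. We thus recover the complexes of \cite{L2} and \cite{H1}.

The estimate for proper direct images gives
\begin{equation}\label{ssflag}
SS(L_{\mathbf t})\subset\mu^{-1}(0)\cap\bigcup_\phi X_\phi\subset\Lambda_V,
\end{equation}
so $[L_{\mathbf t}]\in\cK_V$. The middle set is isotropic \cite[Prop.~8.3.11]{KSc}. If $\Sigma$ is an orientation, these sets cover $\Lambda_V^\Sigma$. By enlarging $\Sigma$, we see that $\Lambda_V$ is always isotropic.

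The functions $\tr(B_\tau B_{\bar\tau})$ vanish on $\Lambda_V$, so our sheaves are monodromic in each arrow. We may therefore change $\Omega$ by a partial Fourier transform, keeping $\Sigma$ fixed. By \S\ref{fourier} this preserves $\cP_V$, the complexes $L_{\mathbf t}$, and characteristic cycles. \emph{All results below are thus independent of $\Omega$.}

\section{Lagrangian cycles}
\subsection{}
In this section we choose $\Omega$ disjoint from $\Sigma$. Let $V=V'\oplus V''$, and let $n,n',n''$ be the dimensions of $E_V,E_{V'},E_{V''}$. Let $\Gr$ be the variety of graded subspaces $U\subset V$ of dimension $\dim V''$. For an invariant constructible set $Y$ of pairs of modules $(M',M'')$ on $V'$ and $V''$, put
$$\cE(Y)=\{(M,U)\in\mu^{-1}(0)\times\Gr\,;\ U\text{ is a submodule},\ (M/U,U)\in Y\}.$$
Let $\pi$ denote the projection $(M,U)\mapsto M$. The following standard count extends the one in \cite[\S5]{KS}.

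\begin{lemma}\label{dim}
If $\dim\Hom(M'',M')=h$ on $Y$, then $\cE(Y)$ is a vector bundle over a bundle over $\Gr$ with fiber $Y$, and
$$\dim\cE(Y)-n=\dim Y-n'-n''+h.$$
\end{lemma}

\begin{proof}
Fix $U$, $M'$ and $M''$. The off-diagonal blocks of $B$ form a space of dimension $n-n'-n''$. The moment map is linear on it, with values in $\bigoplus_i\Hom(V'_i,V''_i)$, a space of dimension $\dim\Gr$. Under the trace pairing, the annihilator of the image is $\Hom(M'',M')$.
\end{proof}

For invariant constructible functions $f'$ on $E_{V'}$ and $f''$ on $E_{V''}$, let $(f'*f'')(x)$ be the Euler integral of $f'(x|_{V/U})f''(x|_U)$ over the $x$-stable $U\in\Gr$. We transfer this product to Lagrangian cycles. Up to sign, $CC(L_{\mathbf t'})*CC(L_{\mathbf t''})$ is the cycle of the flag complex of the concatenated type.

\begin{lemma}\label{product}
Let $Z'\in\Irr\Lambda_{V'}$ and $Z''\in\Irr\Lambda_{V''}$. Let $Y\subset Z'\times Z''$ be the open set where $\Hom(M'',M')=0$, and $Y^c$ its complement. Then
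$$\pm[Z']*[Z'']=\pi_*[\overline{\cE(Y)}]+(\text{a cycle supported on }\pi(\cE(Y^c))).$$
\end{lemma}

\begin{proof}
Regard the integrand as a function on $E_V\times\Gr$, extended by zero. Its characteristic cycle is, up to sign, the variety of triples $(B,U,\zeta)$ such that $B\in X_V$ preserves $U$, $(B|_{V/U},B|_U)\in Z'\times Z''$, and $\zeta=\mu(B)\in T_U^*\Gr$. By the direct image formula \cite[Prop.~9.4.2]{KSc}, \cite{G}, the product is obtained by intersecting this cycle with $\{\zeta=0\}$ and applying $\pi_*$. The intersection is $\cE(Z'\times Z'')$. By the proof of Lemma \ref{dim}, it is transversal over the smooth points of $Y$.
\end{proof}

\subsection{}
Let $\mathcal A_V\subset\Z[\Irr\Lambda_V]$ be the span of the cycles $CC(L_{\mathbf t})$. For $Z\in\Irr\Lambda_V$, let $d(Z)$ be the dimension of its image in $\mu^{-1}(0)/\!/G_V$. We write $\alpha_i$ for the unit dimension vector at $i$, and call it \emph{real} if there is no loop at $i$.

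\begin{lemma}\label{top}
Let $\beta$ be a dimension vector which is not a real $\alpha_i$. Let $V\ne0$ and $Z\in\Irr\Lambda_V$. Assume that every composition factor of a general $M\in Z$ has dimension $\beta$ and is a quotient of $M$. Then $[Z]\in\mathcal A_V$, and no fixed simple module is a composition factor of a general $M\in Z$.
\end{lemma}

\begin{proof}
Put
$$g=1+\sum_{\tau\in\Omega}\beta_{\out(\tau)}\beta_{\inn(\tau)}-\sum_i\beta_i^2,$$
and define $g_\Sigma$ in the same way with $\Sigma$ in place of $\Omega$. Then $g_\Sigma\le g$, with equality exactly when $\beta$ is admissible. The possible composition factors are the simple representations of the quiver $(I,\Sigma)$ of dimension $\beta$. They form a family of dimension $g_\Sigma\ge0$. If $g=0$, they are unchanged by scaling and hence nilpotent, so $\beta$ is a real $\alpha_i$. Therefore $g\ge1$.

Let $S_1,\dots,S_r$ be the distinct composition factors of a general $M\in Z$. Write the $l$-th layer of its radical filtration as $\bigoplus_jS_j^{a_{lj}}$, and put $c_l=\sum_ja_{lj}$. The assumption gives $c_1\ge r$. The dimension of the orbit of the $l$-th layer, minus that of the corresponding space $E$, is $-(g-1)c_l^2-\sum_ja_{lj}^2$. The homomorphisms from the next term of the filtration to this layer form a space of dimension $\sum_ja_{lj}a_{l+1,j}$. By Lemma \ref{dim}, the modules with these layers, for fixed $S_1,\dots,S_r$, form a set of dimension at most
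$$n-(g-1)\sum_lc_l^2-\sum_j\sum_l(a_{lj}^2-a_{lj}a_{l+1,j}).$$
For each $j$ the last sum over $l$ is at least $1$. Since $\dim Z=n$, we obtain
$$rg\le r+(g-1)\sum_lc_l^2\le d(Z)\le rg_\Sigma\le rg.$$
So equality holds throughout. In particular $\beta$ is admissible, and $S_1,\dots,S_r$ move independently in a family of dimension $g\ge1$. This gives the second assertion.

If $g\ge2$, then $\sum_l c_l^2=r$, which forces $M$ to be simple. Then $Z$ is the linear space $X_\phi$ of the flag with one step, and $[Z]=CC(L_{(\beta)})$.

Let $g=1$. The arrows of $\Sigma$ make $\supp\beta$ a strongly connected quiver with at least one arrow. Simplicity gives $\beta_i\le\sum_{\tau\in\Sigma,\,\inn(\tau)=i}\beta_{\out(\tau)}$ on the support, and $g_\Sigma=1$ forces equality. So $\beta$ does not decrease along arrows. It is therefore constant on its support, which must be an oriented cycle.

Now $[Z]$ corresponds to an invariant function supported on the nilpotent $x\in E_V$. The orbit of such an $x$ is determined by the graded dimensions of the spaces $\im x^l$. Let $\mathbf t$ be the type of the flag $(\im x^l)_l$. Then $\chi(L_{\mathbf t})$ equals $\pm1$ on this orbit, and the other orbits in its support have smaller ranks. By triangularity, $[Z]\in\mathcal A_V$.
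\end{proof}

\begin{prop}\label{surj}
We have $\mathcal A_V=\Z[\Irr\Lambda_V]$.
\end{prop}

When $\Sigma$ is an orientation of the loops, this is contained in \cite{H2}. Compare also the generators found in \cite{DHS}.

\begin{proof}
We use induction on the total dimension of $V$. For a module $M$ and a dimension vector $\beta$, let $U_\beta(M)$ be the smallest submodule $U$ such that every composition factor of $M/U$ has dimension $\beta$ and is a quotient of $M$. By minimality, $\Hom(U_\beta(M),M/U_\beta(M))=0$.

Let $V\ne0$ and $Z\in\Irr\Lambda_V$. Choose $\beta$ such that $U_\beta(M)\ne M$ for general $M\in Z$. For such $M$, the pairs $(M,U_\beta(M))$ form an irreducible constructible set of dimension $n$. By Lemma \ref{dim} it is dense in $\cE(Y)$, for some $Z'$, $Z''$ and $Y$ as in Lemma \ref{product}. In particular $\cE(Y)\to Z$ is birational, and
\begin{equation}\label{tri}
\pm[Z']*[Z'']=[Z]+(\text{a cycle supported on }\pi(\cE(Y^c))).
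\end{equation}
We have $[Z'']\in\mathcal A_{V''}$ by induction.

Suppose first that $\beta$ can be chosen to be a real $\alpha_i$. Then $Z'$ is a point and $[Z']\in\mathcal A_{V'}$. On $\pi(\cE(Y^c))$ the codimension of $U_\beta(M)$ is larger than at a general point of $Z$. Descending induction on this codimension gives $[Z]\in\mathcal A_V$.

For the remaining components we use induction on $d(Z)$. Lemma \ref{top} applies to $Z'$. So $[Z']\in\mathcal A_{V'}$, and a general pair in $Z'\times Z''$ has no common composition factor, whereas every pair in $Y^c$ has one. The direct sum map on semisimple modules has finite fibers. Hence $d(Z)=d(Z')+d(Z'')$, and every component in the last term of \eqref{tri} has smaller $d$. Again $[Z]\in\mathcal A_V$.
\end{proof}

\section{Quivers without loops}
\subsection{}\label{sink}
In this section there are no loops and $\Sigma=\emptyset$. As in \cite{KS}, let $\eps_i(B)$ be the dimension of the cokernel of $\bigoplus_{\tau\in H,\,\inn(\tau)=i}V_{\out(\tau)}\to V_i$. For $F\in\cP_V$, let $\eps_i(F)$ be the minimum of $\eps_i$ on $SS(F)$.

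Choose $\Omega$ so that $i$ is a sink. Then $\eps_i$ is a function on $E_V$. Let $\bar V\subset V$ be a graded subspace with $\dim V/\bar V=c\alpha_i$, and let $P\subset G_V$ be its stabilizer. The proper map
$$G_V\times_PE_{\bar V}\longrightarrow E_V$$
has image $\{\eps_i\ge c\}$. It identifies $G_V\times_P\{x\in E_{\bar V}\,;\,\eps_i(x)=0\}$ with $\{\eps_i=c\}$. Direct image along it, shifted by $\dim G_V/P$, is Lusztig's induction functor $\Ind_{i,c}$ between equivariant derived categories. It sends $L_{\mathbf t}$ to $L_{(c\alpha_i,\mathbf t)}$.

\begin{lemma}\label{step}
\begin{enumerate}
\item Let $\bar F\in\cP_{\bar V}$. If $\eps_i(\bar F)>0$, all constituents of $\Ind_{i,c}\bar F$ are supported in $\{\eps_i>c\}$. If $\eps_i(\bar F)=0$, there is exactly one exception, and it occurs once, in degree $0$.
\item Every $F\in\cP_V$ with $\eps_i(F)=c$ is this exceptional constituent for a unique $\bar F\in\cP_{\bar V}$.
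\end{enumerate}
\end{lemma}

\begin{proof}
The above identification gives (1). It also gives a unique simple equivariant perverse sheaf $\bar F$ in (2), and we must bound its singular support. It is a constituent of $F|_{E_{\bar V}}=R_\lambda F$, where $\lambda$ has weight $0$ on $\bar V$ and weight $1$ on a complement. By Lemma \ref{res}, $SS(\bar F)\subset\Lambda_{\bar V}$.
\end{proof}

Put $\nu_i=\dim V_i$ and $w_i=\sum_{\tau\in H,\,\inn(\tau)=i}\nu_{\out(\tau)}$. As $i$ is a sink, $E_V=\Hom(W,V_i)\times E'$ with $\dim W=w_i$.

\begin{lemma}\label{real}
Assume $w_i<2\nu_i$. If $F\in\cP_V$ and $\eps_i(F)=0$, the Fourier transform of $F$ along $\Hom(W,V_i)$ is supported where $V_i\to W$ is not injective.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the Grassmannian of subspaces $W_0\subset W$ of dimension $w_i-\nu_i$. The open set where $W\to V_i$ is surjective is a principal $GL(V_i)$-bundle over $\mathcal G\times E'$. On it, $F$ is the pull-back of a non-zero complex $F_0$. Pull $F_0$ back to the vector bundle over $\mathcal G\times E'$ with fiber $\Hom(W/W_0,V_i)$, and push it forward to $E_V$. The result agrees with $F$ on the open set, so it has $F$ as a constituent. By \S\ref{fourier}, its Fourier transform is supported where the image of $V_i\to W$ lies in some $W_0$. Finally $\dim W_0<\nu_i$.
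\end{proof}

\subsection{}
Let $\cT_V$ be the triangulated subcategory of the $G_V$-equivariant derived category of $E_V$ generated by the flag complexes.

\begin{thm}\label{gen}
Every $F\in\cP_V$ lies in $\cT_V$. Hence $\cT_V$ consists of all bounded constructible equivariant complexes with singular support in $\Lambda_V$.
\end{thm}

\begin{proof}
We treat all quivers without loops together, by induction on $\dim E_V+\sum_i\nu_i$. The case $V=0$ is clear. We discard the vertices with $\nu_i=0$.

(a) Suppose that $c=\eps_i(F)>0$ for some $i$. Take $\bar F$ as in Lemma \ref{step}. It lies in $\cT_{\bar V}$, so $\Ind_{i,c}\bar F\in\cT_V$. The constituents of this complex other than $F$ belong to $\cP_V$ and have $\eps_i>c$. They lie in $\cT_V$ by descending induction on $c$. Since $F$ occurs once, $F\in\cT_V$.

(b) Suppose that $w_i<2\nu_i$ for some $i$. By (a) we may assume $\eps_i(F)=0$. Apply the Fourier transform of Lemma \ref{real}, and then transpose all maps. Transposition preserves the nilpotent variety and permutes the flag complexes. The resulting sheaf has $\eps_i>0$, so (a) applies.

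(c) Suppose that $w_i\ge2\nu_i$ for all $i$. Let $G$ be the image of $G_V$ in $GL(E_V)$. The kernel is central and contains the scalars, so
$$n=\dim E_V=\tfrac12\sum_i\nu_iw_i\ge\sum_i\nu_i^2>\dim G=m.$$
We have $\Lambda_V\subset\Lambda(G,E_V)$. Since $F$ and $F^\sigma$ are perverse, the morphism of Theorem \ref{triangle} is zero. Hence $F[1-m]$ is a direct summand of its cone.

For $F'\in D(E_V)$, let $\Av F'$ be the direct image with compact support of $k\boxtimes F'$ under the action $G_V\times E_V\to E_V$. Then $\Av F\cong H_c^*(G_V)\otimes F$, and $\Av J_\lambda R_\lambda F$ is a shift of $\Av(q^*R_\lambda F)$. Thus $F$ is a summand of an iterated extension of shifts of complexes $\Av(q^*R_\lambda F)$ with $\lambda\ne0$.

A positive multiple of $\lambda$ lifts to $G_V$ and gives a grading $V=\bigoplus_lV(l)$. Then $E^0=\prod_lE_{V(l)}$ is a representation space for a disjoint union of copies of our quiver, and $\dim E^0<\dim E_V$. The constituents of $R_\lambda F$ are equivariant, and their singular supports are nilpotent by Lemma \ref{res}. By induction, $R_\lambda F$ is an iterated extension of shifts of exterior products $L'$ of flag complexes on the $E_{V(l)}$.

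Now $E^{\ge0}$ consists of the $x$ which preserve the filtration by the spaces $\bigoplus_{l\ge l_0}V(l)$. So $\Av(q^*L')$ is, up to shift, the direct image with compact support of the constant sheaf on a principal bundle over $\tilde{\mathcal F}_{\mathbf t}$. Here $\mathbf t$ is the concatenated type, and the structure group is the stabilizer of the filtration, which is connected. Hence $\Av(q^*L')$ is an iterated extension of shifts of $L_{\mathbf t}$.

It follows that $F$ is a constituent of a flag complex. By \eqref{ssflag}, $\eps_i(F)>0$ for a vertex $i$ in the first non-zero step of its type. So (a) applies.
\end{proof}

\begin{prop}\label{noloop}
The map $CC:\cK_V\to\Z[\Irr\Lambda_V]$ is bijective.
\end{prop}

\begin{proof}
It is surjective by Proposition \ref{surj}, so it suffices to show that $\cK_V$ has rank at most $\sharp\Irr\Lambda_V$. By Theorem \ref{gen}, $\cK_V$ is spanned by the $[L_{\mathbf t}]$. For $k=\C$, the number of their constituents is the dimension of the corresponding weight space of $U_q^-(\mathfrak g)$ \cite{L2}. This equals $\sharp\Irr\Lambda_V$ by \cite{KS}.

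We claim that a relation $\sum a_{\mathbf t}[L_{\mathbf t}]=0$ over $\C$ holds over any $k$. The $L_{\mathbf t}$ are defined over $\Z$. Choose a stratification on which their cohomology sheaves are locally constant. On each stratum, $\sum a_{\mathbf t}[L_{\mathbf t}]$ is a virtual representation of the fundamental group. By the Brauer--Nesbitt theorem it vanishes if and only if the virtual characteristic polynomial of every element is $1$. This is a quotient of monic integral polynomials, and over $k$ it is obtained by reduction. This proves the claim, and the bound on the rank follows.
\end{proof}

\section{Solution of Problem 2}
\subsection{}
We return to an arbitrary graph and an arbitrary $\Sigma$. A semi-nilpotent module need not be unstable for $G_V$, but it becomes so once we add the dilations of $E_V$ to the group. The new hyperbolic restrictions which then appear live on quivers without loops.

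\begin{thm}\label{main}
For any finite quiver, any $\Sigma$, any $V$ and any field $k$, the following hold.
\begin{enumerate}
\item The map $CC:\cK_V\to\Z[\Irr\Lambda^\Sigma_V]$ is an isomorphism, and $\cK_V$ is spanned by the flag complexes. In particular $\sharp\cP_V=\sharp\Irr\Lambda^\Sigma_V$.
\item A simple $G_V$-equivariant perverse sheaf has singular support in $\Lambda_V^\Sigma$ if and only if it is a constituent of a flag complex.
\item If $k$ has characteristic zero, these sheaves are exactly the simple perverse summands of shifted flag complexes.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to prove that $CC$ is injective on $\cK_V$. Indeed (1) then follows from Proposition \ref{surj}, (2) from (1) and \eqref{ssflag}, and (3) from the decomposition theorem \cite{BBD}.

We argue for all quivers and all $\Sigma$ together, by induction on $\dim E_V$. The case $E_V=0$ is trivial. Choose $\Omega$ disjoint from $\Sigma$. Then the semisimplification of any $(x,\xi)\in\Lambda_V$ has the form $(0,\xi')$. In particular $x$ is a nilpotent representation. Let $G$ be the image of $G_V\times\C^*$ in $GL(E_V)$, where $\C^*$ acts by dilations. Then $\Lambda_V\subset\Lambda(G,E_V)$.

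Let $\varphi\in\cK_V$ satisfy $CC(\varphi)=0$, that is, $\chi(\varphi)=0$. We claim that $R_\lambda\varphi=0$ in the Grothendieck group, for every cocharacter $\lambda\ne0$ of $G$. Lifting a positive multiple of $\lambda$, we get a grading $V=\bigoplus_lV(l)$ and an integer $c$ such that
$$E^0=\{x\in E_V\,;\ xV(l)\subset V(l+c)\text{ for all }l\}.$$
This is a representation space for a finite part of the quiver with vertices $(i,l)$ and arrows $(\out(\tau),l)\to(\inn(\tau),l+c)$. For $F\in\cP_V$, the constituents of $R_\lambda F$ are equivariant under $\prod_lG_{V(l)}$. By Lemma \ref{res}, their singular supports lie in $\Lambda_V\cap T^*E^0$. Moreover $\chi(R_\lambda\varphi)=0$, since it is obtained from $\chi(\varphi)$ by restriction and integration.

If $c=0$, the new quiver is a disjoint union of copies of the old one, and $\Lambda_V\cap T^*E^0=\prod_l\Lambda_{V(l)}$. As $E^0\ne E_V$, the induction hypothesis gives $R_\lambda\varphi=0$. If $c\ne0$, the new quiver has no loops. Every $(x,\xi)\in\Lambda_V\cap T^*E^0$ is nilpotent, because the ideal generated by $x$ acts nilpotently and $\xi$ has degree $-c$. So $R_\lambda\varphi=0$ by Proposition \ref{noloop}. This proves the claim.

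Formula \eqref{Kid} now reduces to
$$\varphi^\sigma=\pm\varphi.$$
Suppose $\varphi\ne0$, and let $F\in\cP_V$ occur in $\varphi$. Then $F^\sigma$ occurs in $\varphi$ too, so it is supported on nilpotent representations. By \eqref{suppF}, $\xi'$ is nilpotent whenever $(0,\xi')\in SS(F)$. But $SS(F)$ is closed and $G_V$-stable, so it contains the semisimplification of each of its points. These semisimplifications are therefore zero, and $SS(F)$ consists of nilpotent modules.

If $\tau$ were a loop at a vertex with $V_i\ne0$, the functions $\tr B_\tau$ and $\tr B_{\bar\tau}$ would both vanish on the Lagrangian variety $SS(F)$. This is impossible, since their Poisson bracket is a non-zero constant. So the support of $V$ carries no loop, and all sheaves in $\varphi$ have nilpotent singular support. Proposition \ref{noloop} gives $\varphi=0$, a contradiction.
\end{proof}

\begin{rem}
Equivariance cannot be dropped. For type $A_2$ and dimension $(1,1)$ we have $E_V=\C$, and the minimal extension of any non-trivial local system of rank one on $\C^*$ has singular support $\Lambda_V$.
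\end{rem}

\section{Relation with the crystal base}
\subsection{}
Assume again that there are no loops and $\Sigma=\emptyset$, and take one $V$ of each dimension. For each $i$ fix an orientation in which $i$ is a sink. By Lemma \ref{step} and Theorem \ref{gen}, the assignment $F\mapsto\bar F$ is a bijection
$$\emax:\{F\in\cP_V\,;\,\eps_i(F)=c\}\longrightarrow\{\bar F\in\cP_{\bar V}\,;\,\eps_i(\bar F)=0\}.$$

\begin{defn}
Let $\tilde f_iF$ be the element with the same image under $\emax$ as $F$ and with $\eps_i$ larger by one. Define $\tilde e_iF$ likewise with $\eps_i$ smaller by one, or as $0$ if $\eps_i(F)=0$. Put $\operatorname{wt}(F)=-\sum_j\nu_j\alpha_j$ and $\varphi_i(F)=\eps_i(F)+\langle h_i,\operatorname{wt}(F)\rangle$, where $h_i$ is the simple coroot.
\end{defn}

Kashiwara and Saito define their crystal on $\bigsqcup_V\Irr\Lambda_V$ by the same rules. There $\emax$ restricts a general $B$ to the submodule $\bar V$ obtained by replacing $V_i$ with the sum of the images of the arrows ending at $i$. The identification in \S\ref{sink} therefore gives the following. For an equivariant complex $F'$ on $E_{\bar V}$, no component with $\eps_i<c$ occurs in $CC(\Ind_{i,c}F')$, and a component $Z$ with $\eps_i(Z)=c$ has the same multiplicity there as $\emax Z$ has in $CC(F')$.

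\begin{thm}\label{crystal}
For any field $k$, there is a unique bijection $F\mapsto Z_F$ from $\cP_V$ to $\Irr\Lambda_V$ such that $Z_F\subset SS(F)$ for all $F$. The multiplicity of $Z_F$ in $CC(F)$ is one, and we have isomorphisms of crystals
$$\bigsqcup_V\cP_V\ \cong\ \bigsqcup_V\Irr\Lambda_V\ \cong\ B(\infty).$$
\end{thm}

\begin{proof}
The second isomorphism is the theorem of \cite{KS}. For the first we use string data, as in the theory of perfect bases \cite{BK}. Fix a sequence $(i_1,i_2,\dots)$ in which each vertex appears infinitely often. For an element $b$ of either crystal, define $s(b)=(a_1,a_2,\dots)$ by putting $a_1=\eps_{i_1}(b)$ and continuing with $\tilde e_{i_1}^{\max}b$ and $(i_2,i_3,\dots)$. Every element of non-zero weight has some $\eps_i>0$: for components this follows from nilpotency, and for sheaves from Theorem \ref{gen} and \eqref{ssflag}. So the process reaches weight zero, and $s$ is injective.

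Order the sequences lexicographically, and let $L_a$ be the flag complex of type $(a_1\alpha_{i_1},a_2\alpha_{i_2},\dots)$. By induction on the length of $a$, Lemma \ref{step} and the observation before the theorem give
$$[L_a]\in[F_a]+\sum_{s(F)>a}\Z[F],\qquad CC(L_a)\in[Z_a]+\sum_{s(Z)>a}\Z[Z].$$
Here $F_a$ and $Z_a$ are the elements with string $a$, and the term is omitted if there is none. Hence $a$ is the string of a sheaf if and only if $[L_a]$ is not in the span of the $[L_{a'}]$ with $a'>a$. The same holds for components and the cycles $CC(L_a)$. Since $CC$ is injective, the two sets of strings coincide, and
$$CC(F_a)\in[Z_a]+\sum_{a'>a}\Z[Z_{a'}].$$

The matrix of $CC$ is thus unitriangular. So $F_a\mapsto Z_a$ is the only bijection with $Z_F\subset SS(F)$, and in particular it does not depend on the sequence. Taking $i_1=i$, we see that it preserves $\eps_i$ and commutes with $\emax$. It is therefore an isomorphism of crystals.
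\end{proof}

\begin{rem}
For the canonical basis in characteristic zero, the uniqueness of this bijection is noted in \cite[\S6.2]{KS}. For general $\Sigma$, Theorem \ref{main} implies that a bijection with $Z_F\subset SS(F)$ exists, since the matrix of $CC$ is invertible. We have not proved that it is unique in that generality.
\end{rem}

\begin{thebibliography}{DHS}
\bibitem[AM]{AM} P. Achar and C. Mautner, \emph{Sheaves on nilpotent cones, Fourier transform, and a geometric Ringel duality}, arXiv:1207.7044.
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, \emph{Geometric and unipotent crystals II}, Contemp. Math. 433 (2007).
\bibitem[Bo]{Bo} T. Bozec, \emph{Quivers with loops and generalized crystals}, Compos. Math. 152 (2016).
\bibitem[BSV]{BSV} T. Bozec, O. Schiffmann and E. Vasserot, \emph{On the number of points of nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020).
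\bibitem[Br]{Br} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[Bry]{Bry} J.-L. Brylinski, \emph{Transformations canoniques, dualit\'e projective, th\'eorie de Lefschetz, transformations de Fourier et sommes trigonom\'etriques}, Ast\'erisque 140--141 (1986).
\bibitem[DHS]{DHS} B. Davison, L. Hennecart and S. Schlegel Mejia, \emph{BPS algebras and generalised Kac--Moody algebras from 2-Calabi--Yau categories}, preprint (2023).
\bibitem[DG]{DG} V. Drinfeld and D. Gaitsgory, \emph{On a theorem of Braden}, Transform. Groups 19 (2014).
\bibitem[F]{F} J. Fang, \emph{On singular supports of Lusztig's perverse sheaves}, arXiv:2401.02770.
\bibitem[GY]{GY} D. Gaitsgory and A. Yom Din, \emph{An analog of the Deligne--Lusztig duality for $(\mathfrak g,K)$-modules}, Adv. Math. 333 (2018).
\bibitem[G]{G} V. Ginzburg, \emph{Characteristic varieties and vanishing cycles}, Invent. Math. 84 (1986).
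\bibitem[H1]{H1} L. Hennecart, \emph{Microlocal characterization of Lusztig sheaves for affine quivers and $g$-loops quivers}, arXiv:2006.12780.
\bibitem[H2]{H2} L. Hennecart, \emph{Geometric realisations of the unipotent enveloping algebra of a quiver}, arXiv:2209.06552.
\bibitem[KS]{KS} M. Kashiwara and Y. Saito, \emph{Geometric construction of crystal bases}, Duke Math. J. 89 (1997); arXiv:q-alg/9606009.
\bibitem[KSc]{KSc} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.
\bibitem[KN]{KN} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. 732, Springer, 1979.
\bibitem[L1]{L1} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras II}, Progr. Theoret. Phys. Suppl. 102 (1990).
\bibitem[L2]{L2} G. Lusztig, \emph{Quivers, perverse sheaves, and quantized enveloping algebras}, J. Amer. Math. Soc. 4 (1991).
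\bibitem[W]{W} B. Webster, \emph{On generalized category $\mathcal O$ for a quiver variety}, Math. Ann. 368 (2017).
\end{thebibliography}
\end{document}
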